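\documentclass[oneside,10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{enumitem}
\usepackage{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{ex}[thm]{Example}

\newcommand{\mb}{\mathbb}
\newcommand{\mf}{\mathfrak}
\newcommand{\XX}{\mf X}
\newcommand{\YY}{\mf Y}
\newcommand{\UU}{\mf U}
\newcommand{\GG}{\mf G}
\newcommand{\St}{\mathsf{St}}
\newcommand{\QS}{\mathsf{QS}}
\newcommand{\DM}{\mathsf{DM}}
\newcommand{\Sch}{\mathsf{Sch}}
\newcommand{\sms}{\mathrm{ss}}
\newcommand{\uni}{\mathrm{u}}
\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\GL}{GL}
\DeclareMathOperator{\SL}{SL}
\DeclareMathOperator{\rk}{rk}

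\title{A Short Proof that the Inertia Operator is Diagonalizable}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Behrend and Ronagh showed that the inertia operator on the Grothendieck group of quasi-split Artin stacks is locally finite and diagonalizable, with eigenvalues $nq^u\prod(q^{r_i}-1)$. We deduce this from one scissor identity and one bound on centralizers. A point count shows that every such eigenvalue occurs. The same argument gives their theorems on the semisimple and unipotent inertia, and on Deligne-Mumford stacks over a noetherian ring.
\end{abstract}

\tableofcontents

\section{Introduction}

Let $k$ be a field of characteristic zero. By a \emph{stack} we mean an algebraic stack of finite type over $k$ with affine diagonal, and we write $\St$ for the category of these. Let $\mathsf C\subseteq\St$ be a full subcategory which is closed under passing to locally closed substacks and under product with $\mb A^1$. Its Grothendieck group $K(\mathsf C)$ has one generator $[\XX]$ for each isomorphism class, and one relation $[\XX]=[\mf Z]+[\XX\setminus\mf Z]$ for each closed substack $\mf Z\subseteq\XX$. It is a $\mb Z[q]$-module via $q[\XX]=[\mb A^1\times\XX]$. We put $K(\mathsf C)(q)=\mb Q(q)\otimes_{\mb Z[q]}K(\mathsf C)$.

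The inertia stack $I\XX$ classifies pairs $(\xi,g)$ of an object $\xi$ of $\XX$ and an automorphism $g$ of $\xi$. The automorphism group of $(\xi,g)$ is the centralizer of $g$ in $\Aut(\xi)$. The construction commutes with restriction to locally closed substacks and with product by a scheme. Hence, if $\mathsf C$ is closed under inertia, $I$ is a $\mb Z[q]$-linear operator on $K(\mathsf C)$. Allowing only semisimple or only unipotent $g$ gives operators $I^\sms$ and $I^\uni$.

Let $\Lambda$ be the set of polynomials
\begin{equation}\label{eq:w}
w=n\,q^u\prod_{i=1}^{\ell}(q^{r_i}-1),\qquad n,r_i\geq1,\quad u,\ell\geq0.
\end{equation}
We give a new proof of the following results of Behrend and Ronagh \cite{BR} (see also \cite{Ronagh}). The first is their main theorem.
\begin{enumerate}
\item Theorem \ref{thm:main} (\cite[Thm.~6.6]{BR}): For a quasi-split category $\QS$, the operator $I$ is locally finite on $K(\QS)$ and diagonalizable on $K(\QS)(q)$, with spectrum $\Lambda$.
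\item Theorem \ref{thm:ss} (\cite[Thm.~6.10]{BR}): The same holds for $I^\sms$, whose spectrum consists of the $w\in\Lambda$ with $u=0$.
\item Theorem \ref{thm:unip} (\cite[Cor.~5.13]{BR}): The operator $I^\uni$ is diagonalizable on $K(\St)$ once $q$ and all $q^j-1$ are inverted, with spectrum $\{q^u:u\geq0\}$.
\item Theorem \ref{thm:DM} (\cite[Cor.~4.9]{BR}): For Deligne-Mumford stacks over a noetherian ring, $I$ is diagonalizable over $\mb Q$, with spectrum the positive integers.
\end{enumerate}
In the first two statements the eigenvalues always lie in the given set, and they fill it when $\QS$ is large enough, for instance when it is the largest quasi-split category. Some such proviso is needed, since varieties form a quasi-split category on which $I$ is the identity.

The proof rests on one observation. Over a small open substack $\UU$, a certain central subgroup $\mf A\subseteq I\UU$ is also an open substack of $P\times\UU$, where $P$ is a variety with class $w\in\Lambda$. Therefore
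\[
(I-w)[\UU]=[I\UU\setminus\mf A]-[(P\times\UU)\setminus\mf A].
\]
Neither term on the right has to be computed. At a point of the first, the centre of the stabilizer has gained a rational element. At a point of the second, a field extension has gained a zero divisor. In both cases a numerical invariant, the height, goes up. The height is bounded, because centralizers in a matrix group are linear sections of it.

Several ingredients come from \cite{BR}: the plan of making $I$ triangular, the three numbers which make up the height, and the use of the tautological automorphism and of Hilbert's Theorem 90. The same plan is carried out for algebroids in \cite{BRHall}, where the idea of diagonalizing inertia is attributed to Bridgeland. The embedding of a quasi-split torus in affine space is used to compute its class in \cite{Rokaeus} and \cite[Prop.~6.2]{BR}. Viewing centralizers as linear sections, and testing motivic identities over finite fields, are standard devices.

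The savings over \cite{BR} are as follows. We spread out only the subgroup $\mf A$, so we need no theory of centres, component groups or maximal tori in families, and no clear gerbes \cite[\S2, \S5.2]{BR}. The identity above replaces the case analysis of the strata of $I\XX$ and the flag formula for the class of a torus \cite[\S5.3, \S6.1]{BR}. The bound on the height replaces the second, ascending filtration \cite[\S5.3.1, \S6.2]{BR}. One induction then produces an annihilating polynomial with distinct roots, which gives local finiteness and diagonalization together.

In \S\ref{sec:centres} we list the standard facts we use, define the height and bound it. The main theorem is proved in \S\ref{sec:qs}, and the other three in \S\ref{sec:variants}. Two examples follow in \S\ref{sec:examples}. No result of \cite{BR} or \cite{BRHall} is used.

\section{Centres of stabilizers}\label{sec:centres}

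\subsection{Gerbes and spreading out}\label{sec:facts}

Points of a stack are points of its Zariski space, closed or not. A \emph{stratification} is a finite partition into locally closed substacks. We use the following standard facts.

\begin{enumerate}[label=(F\arabic*)]
\item\label{F:generic} A non-empty reduced stack has a non-empty open substack which is a gerbe over an integral affine scheme of finite type \cite[Thm.~11.5]{LMB}.

\item\label{F:coarse} If $\GG$ is a gerbe over a scheme $S$, then $S$ is its sheaf of isomorphism classes. So every morphism from $\GG$ to a scheme factors uniquely through $S$, and locally closed substacks of $\GG$ correspond to locally closed subschemes of $S$.

\item\label{F:residual} Every point $x$ of a stack $\XX$ has a residual gerbe $\GG_x\hookrightarrow\XX$, which is a gerbe over a field $k(x)$ \cite[Thm.~11.3]{LMB}. It does not change when $\XX$ is replaced by a locally closed substack containing $x$. The residual gerbes of a gerbe over a scheme are its fibres.

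\item\label{F:centre} Inner automorphisms act trivially on centres. So the centre of the group $I\GG_x\to\GG_x$ descends: it equals $Z_x\times_{k(x)}\GG_x$ for a commutative affine algebraic group $Z_x$ over $k(x)$ \cite[Ch.~IV, \S1.5]{Giraud}.

\item\label{F:spread} Let $R$ be a noetherian domain with fraction field $F$. Finite type $F$-schemes, and morphisms between generic fibres of finite type $R$-schemes, extend over some $R[1/f]$. For suitable $f\neq 0$, any finitely many identities between such morphisms persist, as do the properties of being finite, \'etale or a closed immersion \cite[8.8.2, 8.10.5, 17.7.8]{EGA}. The same holds for morphisms between stacks which are affine and of finite type over a finite type $R$-stack $\UU$: apply the statement over an atlas $V$ and over $V\times_\UU V$, and descend.
\end{enumerate}

\subsection{The height}

Let $Z$ be a commutative affine algebraic group over a field $F\supseteq k$. It is smooth, and it is the product $Z^\sms\times Z^\uni$ of its subgroups of semisimple and of unipotent elements. Here $Z^\uni\cong\mb G_a^u$, and the identity component of $Z^\sms$ is a torus \cite[Ch.~IV, \S\S2--3]{DG}. We call $Z$ \emph{quasi-split} if the Galois group of $F$ permutes a basis of the character lattice of this torus. Splitting the basis into orbits, this means that
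\begin{equation}\label{eq:qs}
Z^0\cong\mb G_a^u\times\prod_{i=1}^{\ell}\Res_{F_i/F}\mb G_m
\end{equation}
for some finite field extensions $F_i/F$. In this case $H^1(F,Z^0)=0$, by Shapiro's lemma and Hilbert's Theorem 90.

\begin{defn}
The \emph{height} of $Z$ is the triple
\[
h(Z)=\bigl(\dim Z,\ \#\pi_0(Z)(F),\ \rk\Hom_F(Z^0,\mb G_m)\bigr),
\]
where $\pi_0(Z)=Z/Z^0$. Heights are ordered lexicographically. The height of a point $x$ of a stack is $h(x)=h(Z_x)$.
\end{defn}

For a group as in \eqref{eq:qs}, the third entry is $\ell$.

\begin{lem}\label{lem:monotone}
If $A\subseteq Z$ is a closed subgroup, then $h(A)\leq h(Z)$. The inequality is strict if $A(F)\neq Z(F)$.
\end{lem}

\begin{proof}
We may assume $\dim A=\dim Z$. Then $A^0=Z^0$, so the third entries agree and $A$ is the preimage of the subgroup $\pi_0(A)\subseteq\pi_0(Z)$. An element of $Z(F)\setminus A(F)$ gives a rational point of $\pi_0(Z)$ outside $\pi_0(A)$.
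\end{proof}

\subsection{A bound for iterated inertia}

\begin{lem}\label{lem:bound}
For every stack $\XX$ there is an integer $N$ such that, for all $m\geq0$ and all points $y$ of $I^m\XX$, the group $Z_y$ has dimension at most $N$ and at most $N$ geometric connected components.
\end{lem}

\begin{proof}
An affine algebraic group over a field embeds in a general linear group, and the embedding spreads out by \ref{F:spread}. Stratifying an atlas, we obtain a surjection $S\to\XX$ from a scheme of finite type such that $G=I\XX\times_\XX S$ is a closed subgroup of some $\GL_e\times S$.

The stabilizer of a geometric point of $I^m\XX$ is the centralizer $C$ of some elements $g_1,\dots,g_m$ in a geometric fibre $G_s$. The centre of $C$ consists of the elements of $G_s$ which commute with the $g_i$ and with all elements of $C$. These are linear conditions on a matrix. So the centre is $G_s\cap\ker\lambda$ for some linear endomorphism $\lambda$ of the space $M_e$ of $e\times e$ matrices. It is therefore a geometric fibre of the morphism
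\[
\{(g,\lambda)\in G\times\End(M_e):\lambda(g)=0\}\longrightarrow S\times\End(M_e),
\]
which does not depend on $m$. The geometric fibres of a morphism of finite type schemes have bounded dimension, and a bounded number of connected components \cite[9.7.9]{EGA}.
\end{proof}

\section{Quasi-split stacks}\label{sec:qs}

\begin{defn}
A \emph{quasi-split category} is a full subcategory $\QS\subseteq\St$ which is closed under inertia, locally closed substacks and product with $\mb A^1$, and such that $Z_x$ is quasi-split for every point $x$ of every object.
\end{defn}

This includes the categories of \cite[Def.~6.1]{BR}. Their objects are stratified by gerbes whose central group schemes have quasi-split maximal tori, and the $Z_x$ are the fibres of those group schemes. The union of all quasi-split categories is the largest one. We fix an arbitrary quasi-split category $\QS$.

\subsection{The scissor identity}

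For $w$ as in \eqref{eq:w} put $h(w)=(\deg w,n,\ell)$. This depends only on the polynomial $w$, since $n$ is its leading coefficient and $\ell$ is its order of vanishing at $q=1$.

\begin{defn}\label{def:type}
An object $\UU$ of $\QS$ has \emph{type} $w\in\Lambda$ if
\begin{enumerate}[label=(\roman*)]
\item it has a point of height $h(w)$, and
\item $(I-w)[\UU]$ is a linear combination of classes of locally closed substacks of $I\UU$ or of some $\mb A^a\times\UU$, each having only points of height greater than $h(w)$.
\end{enumerate}
\end{defn}

We will not need the type to be unique.

\begin{prop}\label{prop:key}
Every object of $\QS$ has a stratification in which each stratum has a type.
\end{prop}

\begin{proof}
By noetherian induction and \ref{F:generic}, it suffices to show that a gerbe $\UU\in\QS$ over an integral affine scheme $U=\Spec R$ acquires a type after shrinking $U$. Let $x$ be the generic point of $\UU$, so that $F=k(x)$ is the fraction field of $R$. Write $Z_x^0$ as in \eqref{eq:qs}. Put $r_i=[F_i:F]$ and $n=\#\pi_0(Z_x)(F)$, and define $w$ by \eqref{eq:w}. Then $h(x)=h(w)$.

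\smallskip
\emph{The subgroup $\mf A$.} Let $A_F\subseteq Z_x$ be the preimage of the group of rational points of $\pi_0(Z_x)$. Each of its $n$ components is a $Z_x^0$-torsor, hence has a rational point. By \ref{F:spread} we may shrink $U$ so that:
\begin{enumerate}[label=(\alph*)]
\item $F_i=R_i\otimes_RF$, for an \'etale $R$-algebra $R_i$ which is free of rank $r_i$;
\item $A_F$ is the generic fibre of a commutative group scheme $A\to U$, which is the disjoint union of $n$ translates, by sections, of a subgroup $\mb G_a^u\times\prod_i\Res_{R_i/R}\mb G_m$;
\item the inclusion $A_F\times_F\GG_x\subseteq I\GG_x$ extends to an embedding of $\mf A=A\times_U\UU$ as a closed central subgroup of $I\UU\to\UU$.
\end{enumerate}
(The group axioms, the homomorphism property and centrality are identities between morphisms.) For every field $L$ over $R$, the algebra $R_i\otimes_RL$ is a product of fields, so (b) gives
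\begin{equation}\label{eq:hA}
h(A_L)=\Bigl(\deg w,\ n,\ \sum_{i=1}^\ell\#\Spec(R_i\otimes_RL)\Bigr)\geq h(w).
\end{equation}

\smallskip
\emph{The identity.} The locally closed subvariety
\[
P=\{1,\dots,n\}\times\mb A^u\times\prod_{i=1}^\ell(\mb A^{r_i}\setminus0)
\]
of $\mb A^{1+\deg w}$ satisfies $[P\times\UU]=w[\UU]$. Choose a basis of each $R_i$. By (b), the scheme $A$ is then the open part of $P\times U$ where, for every $i$, the vector in $\mb A^{r_i}\setminus0$ represents a unit of $R_i$. Thus $\mf A$ is closed in $I\UU$ and open in $P\times\UU$, and
\begin{equation}\label{eq:key}
(I-w)[\UU]=[\YY]-[\YY'],\qquad \YY=I\UU\setminus\mf A,\quad \YY'=(P\times\UU)\setminus\mf A.
\end{equation}

\smallskip
\emph{The heights.} Let $y$ be a point of $\YY$ or $\YY'$, and let $L=k(y)$. By \ref{F:coarse}, the map $\GG_y\to U$ makes $L$ an $R$-algebra. An object of $\GG_y$ is a pair $(\xi,g)$ or $(p,\xi)$, with $\xi$ in $\UU$. Its automorphism group is the centralizer of $g$ in $\Aut(\xi)$, or all of $\Aut(\xi)$. Either way, by (c), it contains the pullback of $A$ as a closed central subgroup. So $A_L\times_L\GG_y\subseteq Z_y\times_L\GG_y$, and by \ref{F:coarse} this descends to an inclusion $A_L\subseteq Z_y$. Lemma \ref{lem:monotone} and \eqref{eq:hA} give
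\[
h(y)\geq h(A_L)\geq h(w).
\]

Suppose $y\in\YY$. The automorphism $g$ of $(\xi,g)$ is central, so it defines a map $\GG_y\to Z_y$, that is, an element of $Z_y(L)$. This element is not in $A(L)$, because $y\notin\mf A$. So the first inequality is strict, by Lemma \ref{lem:monotone}.

Suppose $y\in\YY'$. The map $\GG_y\to P\times U$ gives an $L$-point outside $A$. So some $R_i\otimes_RL$ contains a non-zero element which is not a unit, and hence is not a field. So the second inequality is strict, by \eqref{eq:hA}.
\end{proof}

\subsection{Local finiteness and diagonalization}

\begin{prop}\label{prop:poly}
Let $\XX\in\QS$, and let $N$ be as in Lemma \ref{lem:bound}. Let $w_1,\dots,w_s$ be the distinct elements of $\Lambda$ whose degree and leading coefficient are at most $N$. Then
\[
(I-w_1)\cdots(I-w_s)[\XX]=0\quad\text{in }K(\QS).
\]
\end{prop}

\begin{proof}
Number the $w_i$ so that $h(w_1)\leq\dots\leq h(w_s)$, and put $\Phi_j=\prod_{i\geq j}(I-w_i)$. Let $\mathcal D\subseteq\QS$ be the family of locally closed substacks of the stacks $\mb A^a\times I^m\XX$, for $a,m\geq0$. It is closed under inertia, locally closed substacks and product with $\mb A^1$. By Lemma \ref{lem:bound} and Definition \ref{def:type}(i), every type of a member of $\mathcal D$ is one of the $w_i$.

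We show by descending induction on $j$ that $\Phi_j[\UU]=0$ for every $\UU\in\mathcal D$ of type $w_j$. Stratify the substacks in Definition \ref{def:type}(ii) by Proposition \ref{prop:key}. Each stratum lies in $\mathcal D$ and has some type $w_i$. It contains a point of height $h(w_i)$, so $h(w_i)>h(w_j)$, and $i>j$. (For $j=s$ there are thus no strata.) By induction $\Phi_{j+1}$ kills the class of each stratum, hence kills $(I-w_j)[\UU]$, as required.

Finally, stratify $\XX$ by Proposition \ref{prop:key}. The class of every stratum is killed by $\Phi_1$.
\end{proof}

\begin{cor}\label{cor:diag}
The class $[\XX]$ lies in a finitely generated $I$-invariant $\mb Z[q]$-submodule of $K(\QS)$, on whose generators $I$ is triangular. After inverting the differences $w_i-w_j$, $i\neq j$, it is a sum of eigenvectors with eigenvalues among the $w_i$.
\end{cor}

\begin{proof}
The elements $v_j=\prod_{i<j}(I-w_i)[\XX]$ satisfy $v_1=[\XX]$, $Iv_j=w_jv_j+v_{j+1}$ and $v_{s+1}=0$. By Lagrange interpolation,
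\[
[\XX]=\sum_{j=1}^s\ \prod_{i\neq j}\frac{I-w_i}{w_j-w_i}\,[\XX],
\]
and the $j$-th summand is killed by $I-w_j$.
\end{proof}

\subsection{Spectrum of the inertia}\label{sec:spectrum}

It remains to see that each $w$ as in \eqref{eq:w} occurs. Let $X$ be the $\mb Z$-scheme of tuples $p=(p_1,\dots,p_\ell)$ of monic polynomials of degrees $r_1,\dots,r_\ell$ with invertible discriminants. Let $H\to X$ be the commutative group scheme
\[
H=\mb Z/n\times\mb G_a^u\times\prod_{i=1}^\ell\bigl(\mathcal O_X[z]/(p_i)\bigr)^\times,
\]
and let $\mf B_w$ be the classifying stack of $H_k$ over $X_k$. Then $I^m\mf B_w$ is a gerbe over $H_k^m$, where $H^m$ is the $m$-th fibre power over $X$.

The $\mf B_w$ all lie in one quasi-split category, in the sense of \cite{BR} as well as ours. Namely, take all classifying stacks $B_Y(C\times\mb G_a^u\times E^\times)$, where $Y$ is a $k$-scheme of finite type, $C$ is a finite abelian group and $E$ is a finite \'etale $\mathcal O_Y$-algebra. This family is closed under inertia, locally closed substacks and products.

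\begin{lem}\label{lem:occur}
Let $f\in\mb Q(q)[t]$. If $f(I)[\mf B_w]=0$ in $K(\St)(q)$, then $f(w)=0$.
\end{lem}

\begin{proof}
Multiplying by a non-zero element of $\mb Z[q]$, we may assume that $f\in\mb Z[q,t]$ and that $f(I)[\mf B_w]=0$ in $K(\St)$.

Stratify a stack by gerbes over schemes, and add up the classes of these schemes. Any two such stratifications have a common refinement, so by \ref{F:generic} and \ref{F:coarse} this defines a $\mb Z[q]$-linear map from $K(\St)$ to the Grothendieck group $K(\Sch)$ of $k$-schemes of finite type. Write $f^2=\sum c_{am}q^at^m$. Applying the map to $f(I)^2[\mf B_w]=0$ gives
\[
\sum c_{am}[\mb A^a\times H_k^m]=0\quad\text{in }K(\Sch).
\]
This relation follows from finitely many isomorphisms and scissor relations, so it already holds over a finitely generated subring of $k$. That ring has a finite residue field. Counting points over any finite extension $\mb F_Q$ of this field, we obtain
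\[
\sum_{p\in X(\mb F_Q)}f\bigl(Q,\#H_p(\mb F_Q)\bigr)^2=0.
\]
So every summand vanishes. Choose all $p_i$ irreducible over $\mb F_Q$. Then $\#H_p(\mb F_Q)=w(Q)$. Hence $f(Q,w(Q))=0$ for infinitely many $Q$, and so $f(q,w(q))=0$.
\end{proof}

\begin{thm}\label{thm:main}
For every quasi-split category $\QS$, the operator $I$ is locally finite on $K(\QS)$ and diagonalizable on $K(\QS)(q)$, with all eigenvalues in $\Lambda$. A given $w\in\Lambda$ is an eigenvalue whenever $\mf B_w\in\QS$. In particular, for the largest quasi-split category the spectrum is exactly $\Lambda$.
\end{thm}

\begin{proof}
The first assertion is Corollary \ref{cor:diag}. By Lemma \ref{lem:occur}, $w$ is a root of the minimal polynomial of $I$ on the span of the $I^m[\mf B_w]$, and so it is an eigenvalue.
\end{proof}

\section{Variants of the inertia operator}\label{sec:variants}

\subsection{Semisimple and unipotent inertia}

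Let $\bullet$ stand for $\sms$ or $\uni$, and let $I^\bullet\XX\subseteq I\XX$ be the set of points $(\xi,g)$ with $g$ semisimple, respectively unipotent. These conditions are constructible in $\GL_e$, hence in the group $G$ of the proof of Lemma \ref{lem:bound}, hence in $I\XX$ by Chevalley's theorem. So $I^\bullet\XX$ is a finite disjoint union of locally closed substacks, and the sum of their classes defines $I^\bullet[\XX]$.

Now measure a point $x$ by $h(Z_x^\bullet)$ instead of $h(Z_x)$, and replace $I-w$ by $I^\bullet-w$ in Definition \ref{def:type}. The bound of Lemma \ref{lem:bound} still applies, because $Z_x^\bullet$ is a direct factor of $Z_x$. Run the proof of Proposition \ref{prop:key} with $Z_x^\bullet$ in place of $Z_x$.
\begin{itemize}
\item If $\bullet=\sms$, then $u=0$. Each $A_L$ has a torus as identity component, so it consists of semisimple elements.
\item If $\bullet=\uni$, then $A=\mb G_a^u$ and $w=q^u$. Here no hypothesis on the stack is needed, since $Z_x^\uni$ is always quasi-split.
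\end{itemize}
In both cases $\mf A\subseteq I^\bullet\UU$ and $A_L\subseteq Z_y^\bullet$. The identity \eqref{eq:key} holds for $I^\bullet$ with $\YY=I^\bullet\UU\setminus\mf A$. For $y\in\YY$ the element $g$ lies in $Z_y^\bullet(L)$, by the definition of $I^\bullet$. The rest of the proof is unchanged.

Thus Proposition \ref{prop:poly} and Corollary \ref{cor:diag} hold for $I^\sms$ on $K(\QS)$, using only the $w_i$ with $u=0$. They hold for $I^\uni$ on $K(\St)$, using only $1,q,\dots,q^N$. If $w$ has $u=0$, respectively $w=q^u$, then $I^\bullet$ agrees with $I$ on every $I^m\mf B_w$, so Lemma \ref{lem:occur} applies. We have proved:

\begin{thm}\label{thm:ss}
The operator $I^\sms$ is locally finite and triangularizable on $K(\QS)$, and diagonalizable on $K(\QS)(q)$. Its eigenvalues have the form $w=n\prod_i(q^{r_i}-1)$. Each such $w$ occurs whenever $\mf B_w\in\QS$.
\end{thm}

\begin{thm}\label{thm:unip}
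The operator $I^\uni$ is locally finite on $K(\St)$, and diagonalizable on $K(\St)[q^{-1},(q^j-1)^{-1}:j\geq1]$, with spectrum $\{q^u:u\geq0\}$.
\end{thm}

\subsection{Deligne-Mumford stacks}

Replace $k$ by any non-zero noetherian ring, and let $\DM\subseteq\St$ consist of the Deligne-Mumford stacks. The facts of \S\ref{sec:facts} remain valid for these, and the groups $Z_x$ are finite \'etale.

\begin{thm}\label{thm:DM}
If the geometric stabilizers of $\XX\in\DM$ have order at most $N$, then
\[
(I-1)(I-2)\cdots(I-N)[\XX]=0.
\]
The operator $I$ is locally finite and diagonalizable on $K(\DM)\otimes\mb Q$, with spectrum the positive integers.
\end{thm}

\begin{proof}
Take $\#Z_x(k(x))$ as the height of $x$. In the proof of Proposition \ref{prop:key}, let $A$ be the constant group $Z_x(F)$, of order $n$. Then $\mf A$ consists of $n$ copies of $\UU$, so $(I-n)[\UU]=[\YY]$. At a point $y\in\YY$, the group $Z_y(L)$ contains $A(L)$ and the further element $g$, so $y$ has height greater than $n$. All heights on $I^m\XX$ are at most $N$, because its stabilizers are subgroups of those of $\XX$. The induction of Proposition \ref{prop:poly} now gives the identity.

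Every $\XX\in\DM$ admits such an $N$, since $I\XX\to\XX$ is quasi-finite and $\XX$ is noetherian. Local finiteness and diagonalization follow as in Corollary \ref{cor:diag}. Finally, $[B(\mb Z/n)]$ is an eigenvector with eigenvalue $n$. It is non-zero in $K(\DM)\otimes\mb Q$, because the point count in the proof of Lemma \ref{lem:occur} would turn a relation $c\,[B(\mb Z/n)]=0$ into $c=0$.
\end{proof}

\section{Examples}\label{sec:examples}

\begin{ex}
Let $U'=\{(a,b)\in\mb G_m^2:a\neq b\}$, and let $U$ be its quotient by the swap. Put $\UU=B_UT$, where $T=\Res_{U'/U}\mb G_m$. This is the open stratum of the inertia of $B\GL_2$. Its generic point has height $(2,1,1)$, and in \eqref{eq:key} we have $A=T$, $P=\mb A^2\setminus0$ and $\YY=\emptyset$. A non-zero non-unit in a quadratic \'etale algebra over a field is a non-zero multiple of a primitive idempotent. So $\YY'\cong\mb G_m\times U'\times B\mb G_m^2$, all of whose points have height $(2,1,2)$. The identity \eqref{eq:key} reads
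\[
I[\UU]=(q^2-1)[\UU]-(q-1)^2(q-2)[B\mb G_m^2],
\]
in agreement with \cite[Ex.~7.1]{BR}.
\end{ex}

\begin{ex}
Let $k=\mb C$. The stack $B\SL_n$ has a connected stabilizer, but its point has height $(0,n,0)$. So the second entry of the height is not bounded by the number of components of the stabilizer, which is the bound stated in \cite[Def.~5.4]{BR}. Lemma \ref{lem:bound} provides a bound which holds in general.
\end{ex}

\end{document}
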